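\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prp}[lma]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{pgr}[lma]{}
\newtheorem{rmk}[lma]{Remark}
\newtheorem{exa}[lma]{Example}
\newtheorem{qst}[lma]{Question}
\newtheorem{pbm}[lma]{Problem}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Bdd}{\mathcal{L}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\re}{Re}

\title{Faithfulness of the regular representation on $L^p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
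\subjclass[2020]{Primary: 43A15, 46H15. Secondary: 22D12, 43A07, 47L10.}

\begin{document}

\begin{abstract}
By Hulanicki's theorem, the regular representation of $C^*(G)$ is faithful only when the group $G$ is amenable. We prove that this fails for the universal group $L^p$-operator algebra $F^p(G)$, for every $p\in(1,\infty)\setminus\{2\}$. The canonical map $F^p(G)\to F^p_\lambda(G)$ is injective for free groups, and more generally for all groups that act properly on a CAT(0) cube complex. For a connected Lie group, the map is injective exactly when no noncompact simple factor has property~(T), and it is surjective exactly when the group is amenable. For an arbitrary locally compact group, it is $p$-completely surjective exactly when the group is amenable.

The same method gives a finitely generated group that is $p$-weakly amenable for every $p\neq2$ and is not exact. Hence the $p$-approximation property is strictly weaker than the approximation property of Haagerup and Kraus.
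\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a locally compact group and let $p\in(1,\infty)$. Two completions of $L^1(G)$ govern the representations of $G$ on $L^p$-spaces. The first is the universal group $L^p$-operator algebra $F^p(G)$, whose norm is defined by all isometric representations of $G$ on $L^p$-spaces. By extending representations to biduals, Gardella and Thiel \cite{GT17} showed that $F^p(G)$ is universal even for degenerate contractive representations of $L^1(G)$ on such spaces. The second is the reduced algebra $F^p_\lambda(G)$, also known as Herz's algebra of $p$-pseudofunctions, whose norm comes from the left regular representation $\lambda_p$ alone. The identity map of $L^1(G)$ extends to a contractive homomorphism with dense range,
\[
\kappa_p\colon F^p(G)\to F^p_\lambda(G).
\]

For $p=2$ this map is completely understood. It is always surjective, and Hulanicki's theorem says that it is injective if and only if $G$ is amenable. For other exponents, $\kappa_p$ is known to be an isomorphism if and only if $G$ is amenable; see \cite{GT15}. However, a homomorphism between $L^p$-operator algebras need not have closed range, so this result does not decide injectivity or surjectivity separately; compare the survey \cite{Gar21}.

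\begin{pbm}
\label{pbm:main}
Let $p\in(1,\infty)\setminus\{2\}$. Does injectivity of $\kappa_p$ force $G$ to be amenable? Is $\kappa_p$ always surjective?
\end{pbm}

Both answers are negative. Our main result concerns injectivity. We call a positive definite function \emph{tempered} if its GNS representation is weakly contained in $\lambda_2$.

\begin{thmx}
\label{thmx:inj}
Let $p\in(1,\infty)\setminus\{2\}$. Assume that $G$ has a continuous, conditionally negative definite function $\psi$ satisfying one of the following conditions:
\begin{enumerate}
\item $\psi$ is proper and takes integer values.
\item $e^{-t\psi}$ is tempered for some $t>0$.
\end{enumerate}
Then $\kappa_p\colon F^p(G)\to F^p_\lambda(G)$ is injective.
\end{thmx}

Condition~(1) holds whenever $G$ acts properly on a CAT(0) cube complex of finite or infinite dimension. For instance, an element of $F^p(\FF_2)$ is determined by its Fourier coefficients, which is false in $C^*(\FF_2)$. Among discrete groups, injectivity of $\kappa_p$ also passes to subgroups, directed unions and extensions; see Proposition~\ref{prp:perm}.

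For $p\neq 2$, amenability is tied to surjectivity instead. Since $L^p(G)$ is reflexive, the main theorem of \cite{GT17} provides a canonical extension $\tilde\lambda_p\colon F^p(G)^{**}\to\Bdd(L^p(G))$ of the regular representation. For $p=2$, its range is the whole group von Neumann algebra. We say that $\kappa_p$ is \emph{$p$-completely surjective} if matrices over $F^p_\lambda(G)$ can be lifted to $F^p(G)$ with a norm estimate that does not depend on their size.

\begin{thmx}
\label{thmx:surj}
Let $p\in(1,\infty)\setminus\{2\}$, and let $G$ be a locally compact group.
\begin{enumerate}
\item If $G$ has a discrete subgroup isomorphic to $\FF_2$, then $\kappa_p$ is not surjective. Even the range of $\tilde\lambda_p$ does not contain $F^p_\lambda(G)$.
\item The map $\kappa_p$ is $p$-completely surjective if and only if $G$ is amenable.
\end{enumerate}
\end{thmx}

For connected Lie groups we determine exactly when each property holds. By the \emph{simple factors} of such a group we mean the simple ideals in the quotient of its Lie algebra by the radical.

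\begin{thmx}
\label{thmx:lie}
Let $p\in(1,\infty)\setminus\{2\}$, and let $G$ be a connected Lie group.
\begin{enumerate}
\item The map $\kappa_p$ is injective if and only if each noncompact simple factor of $G$ is isomorphic to some $\mathfrak{so}(n,1)$ or $\mathfrak{su}(n,1)$.
\item The map $\kappa_p$ is surjective if and only if $G$ is amenable.
\end{enumerate}
\end{thmx}

Our method also settles a problem on approximation properties. An, Lee and Ruan \cite{ALR10} introduced $p$-weak amenability and the $p$-approximation property ($p$-AP). For $p=2$, these are weak amenability and the approximation property (AP) of Haagerup and Kraus \cite{HK94}. The AP implies the $p$-AP, and Vergara \cite{Ver17} showed that the standard higher rank Lie groups without the AP also fail the $p$-AP. Daws and Spronk record in \cite[Remark~3.3]{DS19} that no group was known to separate the two properties. For recent work on these notions, see \cite{Chu26}.

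\begin{thmx}
\label{thmx:ap}
A group that acts properly on a CAT(0) cube complex is $p$-weakly amenable with constant one, for all $p\in(1,\infty)\setminus\{2\}$. Consequently, there is a finitely generated group that has the $p$-AP for all these $p$, but that is not exact and does not have the AP.
\end{thmx}

Theorems~\ref{thmx:inj} and~\ref{thmx:ap} come from one phenomenon. By Schoenberg's theorem, the functions $e^{-t\psi}$, for $t>0$, are coefficients of unitary representations. We show in Theorem~\ref{thm:sector} that, in the dual of $F^p(G)$, this semigroup extends holomorphically and contractively to the sector
\[
|\arg z|<\arcsin|1-2/p|.
\]
Thus, if a closed subspace of $F^p(G)^*$ contains $e^{-t\psi}$ for all large $t$, then it contains $e^{-t\psi}$ for all $t>0$. For large $t$ these functions are associated with the regular representation, and as $t\to0$ they tend to the trivial character. For $p=2$ the sector collapses, and the conclusion fails: on $\FF_n$, the function $e^{-t|\cdot|}$ is tempered only for $t\geq\frac12\log(2n-1)$.

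The scheme of truncating $e^{-t\psi}$ goes back to Haagerup \cite{Haa79}. The closest precedents are the holomorphic families of uniformly bounded Hilbert space representations of Pytlik and Szwarc \cite{PS86} and of Guentner and Higson \cite{GH10}. The latter authors, and independently Mizuta \cite{Miz08}, proved weak amenability for groups acting properly on \emph{finite-dimensional} CAT(0) cube complexes. Our representations are isometric, so they are seen by $F^p(G)$, and no dimension enters their estimates. They are obtained from the nonsingular Gaussian actions of Arano, Isono and Marrakchi \cite{AIM21} by taking complex powers of the Radon--Nikodym cocycle, as in the classical principal series. For other uses of nonsingular actions in the study of group actions on $L^p$-spaces, see \cite{MdlS23}.

Theorem~\ref{thmx:surj} is more elementary. Its first part reduces to the existence of convolution operators that are bounded on $L^p$ and not on $L^2$, which goes back to Lohou\'e \cite{Loh80} and Pytlik \cite{Pyt84}. We do not obtain a classification for all groups; see Questions~\ref{qst:haagerup} and~\ref{qst:surj}.

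\section{Coefficients of representations on \texorpdfstring{$L^p$}{Lp}-spaces}
\label{sec:coeff}

In this section, $G$ is a locally compact group and $p\in(1,\infty)$, with conjugate exponent $p'$. We describe the dual of $F^p(G)$ and its action by multipliers. The arguments follow Herz \cite{Her71} and Runde \cite{Run05}, who work with larger classes of Banach spaces. The results of \cite{GT17} allow us to stay within $L^p$-spaces.

\begin{pgr}
\label{pgr:setup}
An \emph{$L^p$-representation} of $G$ is a strongly continuous homomorphism $\pi$ from $G$ to the group of invertible isometries of a complex $L^p$-space $E$. For a finite measure $\mu$ on $G$, and in particular for $\mu\in L^1(G)$, we set $\pi(\mu)=\int\pi(s)\,d\mu(s)$. The algebras $F^p(G)$ and $F^p_\lambda(G)$ are the completions of $L^1(G)$ in the norms
\[
\|f\|_{F^p}=\sup_\pi\|\pi(f)\| \qquad\text{and}\qquad \|f\|_{F^p_\lambda}=\|\lambda_p(f)\|.
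\]
Matrices of size $n$ over these algebras are normed in the same way, through their action on $\ell^p_n(E)$. We fix a two-sided approximate identity $(h_j)_j$ for $L^1(G)$ consisting of probability densities in $C_c(G)$.

If $E=L^p(\mu)$ and $F$ are $L^p$-spaces, then so is $E\otimes_pF=L^p(\mu;F)$. By Fubini's theorem, $\|S\otimes T\|=\|S\|\|T\|$ for $S\in\Bdd(E)$ and $T\in\Bdd(F)$. Hence tensor products of $L^p$-representations are $L^p$-representations. The same holds for $\ell^p$-sums.

We write $B^p(G)$ for the space of functions
\[
u(s)=\langle\pi(s)\xi,\eta\rangle,
\]
where $\pi$ is an $L^p$-representation on $E$, and where $\xi\in E$ and $\eta\in E^*$. The norm $\|u\|$ is the infimum of $\|\xi\|\|\eta\|$ over all such expressions. It dominates the supremum norm.
\end{pgr}

\begin{prp}
\label{prp:dual}
The pairing $\langle u,f\rangle=\int uf$, for $f\in L^1(G)$, identifies $B^p(G)$ isometrically with $F^p(G)^*$. The infimum defining $\|u\|$ is attained.
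\end{prp}
\begin{proof}
Let $C$ be the set of coefficients with $\|\xi\|\leq1$ and $\|\eta\|\leq1$. Taking $\ell^p$-sums shows that $C$ is absolutely convex, and $C$ is norming for $F^p(G)$ by definition. By the bipolar theorem, $C$ is weak${}^*$ dense in the unit ball of $F^p(G)^*$. We have to show that each $\omega$ in this ball belongs to $C$.

Choose a net of coefficients $\langle\pi_i(\cdot)\xi_i,\eta_i\rangle$, with $\|\xi_i\|,\|\eta_i\|\leq1$, that converges weak${}^*$ to $\omega$. Let $E$ be the ultraproduct of the underlying spaces along an ultrafilter containing the tails of the net. Then $E$ is an $L^p$-space; see \cite[Theorem~3.3]{Hei80}. We obtain a contractive representation $\varphi\colon L^1(G)\to\Bdd(E)$, together with $\xi\in E$ and $\eta\in E^*$ of norm at most one, such that $\omega(f)=\langle\varphi(f)\xi,\eta\rangle$.

The representation $\varphi$ may be degenerate. Its essential space $E_0$ is $1$-complemented by \cite[Corollary~3.9]{GT17}, and is therefore an $L^p$-space by \cite[Theorem~6]{Tza69}. The restriction of $\varphi$ to $E_0$ is nondegenerate, so it is the integrated form of an $L^p$-representation $\pi$. Let $\xi_0\in E_0$ be a weak cluster point of $(\varphi(h_j)\xi)_j$. Then $\|\xi_0\|\leq1$, and $\pi(f)\xi_0=\varphi(f)\xi$ for all $f\in L^1(G)$. Thus $\omega$ is given by the function $\langle\pi(\cdot)\xi_0,\eta\rangle$, which lies in $C$.
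\end{proof}

Note that a bounded net in $B^p(G)$ that converges to $u\in B^p(G)$ uniformly on compact sets also converges weak${}^*$ to $u$.

\begin{lma}
\label{lma:mult}
Let $u\in B^p(G)$. The map $f\mapsto uf$ on $L^1(G)$ extends to operators on $F^p(G)$ and on $F^p_\lambda(G)$, both denoted by $M_u$. They have norm at most $\|u\|$ on matrices of every size. Moreover, $\kappa_p\circ M_u=M_u\circ\kappa_p$, and $\langle1,M_ua\rangle=\langle u,a\rangle$ for $a\in F^p(G)$.
\end{lma}
\begin{proof}
Write $u=\langle\pi(\cdot)\xi,\eta\rangle$, with $\pi$ acting on $E$ and $\|\xi\|\|\eta\|=\|u\|$. If $\sigma$ is an $L^p$-representation on $F$ and $x\in F$, then
\[
\sigma(uf)x=(\id_F\otimes\eta)\big((\sigma\otimes\pi)(f)(x\otimes\xi)\big).
\]
This gives the estimate on $F^p(G)$. For the reduced algebra, define operators $U\colon L^p(G)\to L^p(G;E)$ and $V\colon L^p(G;E)\to L^p(G)$ by
\begin{equation}
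\label{eq:UV}
(Ux)(s)=x(s)\,\pi(s)^{-1}\xi,\qquad (Vy)(s)=\langle\pi(s)y(s),\eta\rangle .
\end{equation}
Then $\|U\|\|V\|\leq\|u\|$ and $V(\lambda_p(f)\otimes\id_E)U=\lambda_p(uf)$. Both formulas apply entrywise to matrices. The last two identities hold on $L^1(G)$ and extend by continuity.
\end{proof}

\section{A holomorphic extension of Schoenberg's semigroup}
\label{sec:sector}

The goal of this section is Theorem~\ref{thm:approx}. It shows that, for many nonamenable groups, the constant function $1$ is a limit of compactly supported functions from the unit ball of $B^p(G)$. For $p=2$, this property characterizes amenability.

\begin{pgr}
\label{pgr:cnd}
A continuous function $\psi\colon G\to[0,\infty)$ is \emph{conditionally negative definite} if $\psi(s)=\|b(s)\|^2$, where $b$ is a continuous map from $G$ to a real Hilbert space $H$ such that
\[
b(st)=b(s)+\rho(s)b(t)
\]
for some strongly continuous orthogonal representation $\rho$ on $H$; see \cite[Section~2.10]{BHV08}. In this case, $e^{-t\psi}$ is positive definite for all $t>0$. We say that $\psi$ is \emph{proper} if its sublevel sets are compact.

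Suppose that $G$ acts by automorphisms on a CAT(0) cube complex, with open vertex stabilizers. Let $d$ be the graph metric on the vertices, and fix a vertex $o$. Then $\psi(s)=d(o,so)$ counts the hyperplanes separating $o$ from $so$. It is an integer-valued, conditionally negative definite function; see \cite{NR97}. We call the action \emph{proper} if $\psi$ is proper.
\end{pgr}

\begin{pgr}
\label{pgr:gauss}
Let $\rho$, $b$ and $\psi$ be as above. We recall the associated nonsingular Gaussian action; see \cite{AIM21}, and \cite{Jan97} for background. Let $(W(h))_{h\in H}$ be an isonormal process on a probability space $(\Omega,\PP)$. This is a centered Gaussian process, linear in $h$, with $\EE[W(h)W(k)]=\langle h,k\rangle$. We assume that it generates the $\sigma$-algebra of $\Omega$. For $s\in G$ and $h\in H$, set
\[
X_s=W(b(s))-\tfrac12\psi(s),\qquad W_s(h)=W(\rho(s)h)-\langle\rho(s)h,b(s)\rangle .
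\]
By the Cameron--Martin formula, $W_s$ is an isonormal process for the probability measure $e^{X_s}\PP$, which is equivalent to $\PP$. It generates the same $\sigma$-algebra as $W$. Substituting $W_s$ for $W$ therefore defines an automorphism $\theta_s$ of the algebra of measurable functions modulo null functions. This automorphism commutes with Borel functional calculus, and
\begin{equation}
\label{eq:CM}
\EE[e^{X_s}\theta_s(Y)]=\EE[Y]\qquad\text{for all measurable }Y\geq0 .
\end{equation}

The cocycle identity for $b$ gives $\theta_s(W_t(h))=W_{st}(h)$, so $\theta_s\theta_t=\theta_{st}$. It also gives
\begin{equation}
\label{eq:cocycle}
\begin{aligned}
X_s+\theta_s(X_t)&=W(b(st))-\langle\rho(s)b(t),b(s)\rangle-\tfrac12\psi(s)-\tfrac12\psi(t)\\
&=X_{st}.
\end{aligned}
\end{equation}
\end{pgr}

\begin{lma}
\label{lma:gauss}
Let $\zeta\in\CC$ satisfy $\re\zeta=1/p$. Then $\pi_\zeta(s)Y=e^{\zeta X_s}\theta_s(Y)$ defines an $L^p$-representation of $G$ on $L^p(\Omega)$, and
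\[
\EE[\pi_\zeta(s)1]=\exp\big(-\tfrac12\zeta(1-\zeta)\psi(s)\big).
\]
\end{lma}
\begin{proof}
We have $|\pi_\zeta(s)Y|^p=e^{X_s}\theta_s(|Y|^p)$, so $\pi_\zeta(s)$ is isometric by \eqref{eq:CM}. By \eqref{eq:cocycle}, $\pi_\zeta$ is a homomorphism.

The functions $e^{iW(h)}$ span a dense subspace of $L^p(\Omega)$, so it is enough to check continuity on them. The function $\pi_\zeta(s)e^{iW(h)}$ equals $\exp(\zeta W(b(s))+iW(\rho(s)h))$ times a scalar that depends continuously on $s$. The map $(k,l)\mapsto\exp(\zeta W(k)+iW(l))$ on $H\times H$ is continuous in probability and locally bounded in $L^{2p}(\Omega)$. Hence it is continuous into $L^p(\Omega)$.

The last formula follows from $\EE[e^{\zeta W(k)}]=e^{\zeta^2\|k\|^2/2}$.
\end{proof}

The case $b=0$ contains the following well-known fact.

\begin{cor}
\label{cor:unitary}
Every unitary representation $\sigma$ of $G$ is isometrically equivalent to a subrepresentation of an $L^p$-representation. In particular, $\langle\sigma(\cdot)\xi,\eta\rangle$ belongs to $B^p(G)$ and has norm at most $\|\xi\|\|\eta\|$.
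\end{cor}
\begin{proof}
Regard $\sigma$ as an orthogonal representation, and take $b=0$. The map $h\mapsto W(h)-iW(ih)$ into $L^p(\Omega)$ is complex linear and equivariant. It is a multiple of an isometry, since $W(h)$ and $W(ih)$ are independent Gaussian variables of variance $\|h\|^2$. The second assertion follows from the Hahn--Banach theorem.
\end{proof}

For the rest of the paper, we assume that $p\neq2$. We set
\[
\alpha_p=\arcsin|1-2/p|\in(0,\pi/2),\qquad \Sigma_p=\{z\in\CC\setminus\{0\}:|\arg z|<\alpha_p\}.
\]

\begin{thm}
\label{thm:sector}
Let $\psi$ be a conditionally negative definite function on $G$. Then $e^{-z\psi}$ lies in the unit ball of $B^p(G)$ for every $z\in\overline{\Sigma_p}$. Moreover, the map $z\mapsto e^{-z\psi}$ from $\Sigma_p$ to $B^p(G)$ is holomorphic in norm.
\end{thm}
\begin{proof}
For $\zeta=1/p+iy$, with $y\in\RR$, we have
\[
\zeta(1-\zeta)=\frac1{pp'}+y^2+iy\Big(1-\frac2p\Big).
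\]
The real part is positive. The ratio of the imaginary part to the real part is an odd, continuous function of $y$, and its maximum is $\frac12|1-2/p|\sqrt{pp'}$. This maximum equals $\tan\alpha_p$, because $\cos\alpha_p=2/\sqrt{pp'}$. Hence each $z\in\overline{\Sigma_p}$ can be written as $\frac12r^2\zeta(1-\zeta)$, with $r\geq0$ and $\re\zeta=1/p$. Lemma~\ref{lma:gauss}, applied to the cocycle $rb$, now gives $\|e^{-z\psi}\|\leq1$.

For $f\in L^1(G)$, the function $z\mapsto\int e^{-z\psi}f$ is holomorphic on $\Sigma_p$. By the uniform bound, so is $z\mapsto\langle e^{-z\psi},a\rangle$ for every $a\in F^p(G)$. A bounded, weak${}^*$ holomorphic map into a dual Banach space is holomorphic in norm.
\end{proof}

\begin{lma}
\label{lma:spheres}
Let $\psi$ be an integer-valued, conditionally negative definite function on $G$, and set $c_p=\pi\cot\alpha_p$. For $n\geq0$, the indicator function $\chi_n$ of $\psi^{-1}(\{n\})$ belongs to $B^p(G)$, and $\|\chi_n\|\leq e^{c_pn}$.
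\end{lma}
\begin{proof}
The segment $\{c_p+iy:|y|\leq\pi\}$ is contained in $\overline{\Sigma_p}$. Since $\psi$ takes integer values,
\[
\chi_n(s)=\frac{e^{c_pn}}{2\pi}\int_{-\pi}^{\pi}e^{iny}\,e^{-(c_p+iy)\psi(s)}\,dy .
\]
Fubini's theorem and Theorem~\ref{thm:sector} give $|\int\chi_nf|\leq e^{c_pn}\|f\|_{F^p}$ for all $f\in L^1(G)$. As $\chi_n$ is continuous, the claim follows from Proposition~\ref{prp:dual}.
\end{proof}

\begin{thm}
\label{thm:approx}
Let $\psi$ be a conditionally negative definite function on $G$. Assume either that $\psi$ is proper and integer-valued, or that $e^{-t_0\psi}\in L^2(G)$ for some $t_0>0$. Then, for every $t>0$, the function $e^{-t\psi}$ is a norm limit of compactly supported elements of $B^p(G)$.

In particular, there are compactly supported $u_n\in B^p(G)$, with $\|u_n\|\leq1$, such that $u_n\to1$ uniformly on compact sets.
\end{thm}
\begin{proof}
Let $J$ be the norm closure of the compactly supported elements of $B^p(G)$. We first show that $e^{-t\psi}\in J$ for all large $t$.

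In the first case, each $\chi_n$ has compact support. By Lemma~\ref{lma:spheres}, the series $e^{-t\psi}=\sum_ne^{-tn}\chi_n$ converges in norm for $t>c_p$. In the second case, $e^{-t\psi}$ is positive definite and square integrable for $t\geq t_0$. By Godement's theorem \cite[13.8.6]{Dix77}, it has the form $\langle\lambda_2(\cdot)\xi,\xi\rangle$ with $\xi\in L^2(G)$. Approximating $\xi$ by elements of $C_c(G)$ and using Corollary~\ref{cor:unitary}, we get $e^{-t\psi}\in J$.

By Theorem~\ref{thm:sector}, the map $z\mapsto e^{-z\psi}+J$ from $\Sigma_p$ to $B^p(G)/J$ is holomorphic. It vanishes on a half-line, and hence everywhere. This proves the first assertion. For the second, choose a compactly supported $v_n$ with $\|v_n-e^{-\psi/n}\|\leq1/n$, and set $u_n=(1+1/n)^{-1}v_n$.
\end{proof}

\section{The kernel of the regular representation}
\label{sec:kernel}

Here we prove Theorem~\ref{thmx:inj} and the first part of Theorem~\ref{thmx:lie}. We write $N$ for the kernel of $\kappa_p$, and $N^\perp\subseteq B^p(G)$ for its annihilator.

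\begin{lma}
\label{lma:ann}
The following statements hold.
\begin{enumerate}
\item $N^\perp$ contains every compactly supported element of $B^p(G)$.
\item $N^\perp$ contains every continuous, tempered, positive definite function.
\item If $1\in N^\perp$, then $N=\{0\}$.
\end{enumerate}
\end{lma}
\begin{proof}
(1). Let $u\in B^p(G)$ have compact support, so that $u\in L^{p'}(G)$. The identity
\[
\langle u,ah_j\rangle=\int_G u\cdot\big(\kappa_p(a)h_j\big)
\]
holds for $a\in L^1(G)$, and by continuity for all $a\in F^p(G)$. Its right-hand side vanishes for $a\in N$. Since $ah_j\to a$, we get $u\in N^\perp$.

(2). Such a function $u$ is the limit, uniformly on compact sets, of a net of compactly supported, continuous, positive definite functions $u_i$; see \cite[18.3.5]{Dix77}. By Corollary~\ref{cor:unitary}, we have $\|u_i\|\leq u_i(e)$, and these numbers are eventually bounded. Thus $u_i\to u$ weak${}^*$, and (1) applies.

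(3). Let $a\in N$ and $u\in B^p(G)$. By Lemma~\ref{lma:mult}, we have $M_ua\in N$, and so $\langle u,a\rangle=\langle1,M_ua\rangle=0$. Proposition~\ref{prp:dual} gives $a=0$.
\end{proof}

\begin{thm}
\label{thm:inj}
Let $\psi$ be a conditionally negative definite function on $G$. Assume either that $\psi$ is proper and integer-valued, or that $e^{-t_0\psi}$ is tempered for some $t_0>0$. Then $\kappa_p$ is injective.
\end{thm}
\begin{proof}
In both cases, $e^{-t\psi}\in N^\perp$ for all large $t$. In the first case, this follows from Theorem~\ref{thm:approx} and Lemma~\ref{lma:ann}(1). In the second case, $e^{-t\psi}$ is tempered for all $t\geq t_0$, being the product of $e^{-t_0\psi}$ with a positive definite function. So Lemma~\ref{lma:ann}(2) applies.

Let $a\in N$. The function $z\mapsto\langle e^{-z\psi},a\rangle$ is holomorphic on $\Sigma_p$ and vanishes on a half-line, so it vanishes identically. As $t\to0$, the functions $e^{-t\psi}$ converge weak${}^*$ to $1$. Hence $\langle1,a\rangle=0$, and Lemma~\ref{lma:ann}(3) completes the proof.
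\end{proof}

If $G$ is discrete, then $a\in F^p(G)$ has \emph{Fourier coefficients} $\hat a(s)=(\kappa_p(a)\delta_e)(s)$. Since $\kappa_p(a)$ commutes with right translations, $N$ consists of the elements whose Fourier coefficients all vanish.

\begin{prp}
\label{prp:perm}
The class of discrete groups for which $\kappa_p$ is injective contains all amenable groups. It is closed under subgroups, directed unions and extensions.
\end{prp}
\begin{proof}
For amenable groups, apply Theorem~\ref{thm:inj} with $\psi=0$.

Let $H$ be a subgroup of a discrete group $G$. An $L^p$-representation of $H$ on $E$ induces one of $G$ on $\ell^p(G/H;E)$. Hence extension by zero is a contraction $B^p(H)\to B^p(G)$. It follows that $F^p(H)$ is a closed subalgebra of $F^p(G)$, and that $P_H=M_{\one_H}$ is a contractive projection onto it. The Fourier coefficients of $P_H(a)$ are those of $a$, restricted to $H$.

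The assertion about subgroups is now clear. Suppose that $G$ is the directed union of subgroups $H_i$ in the class, and let $a\in N$. Then $P_{H_i}(a)=0$ for all $i$, while $P_{H_i}(a)\to a$. Thus $a=0$.

Finally, let $H$ be normal, assume that $H$ and $G/H$ are in the class, and let $a\in N$. The quotient map induces a contraction $Q\colon F^p(G)\to F^p(G/H)$. For $s\in G$, the element $P_H(\delta_{s^{-1}}a)$ of $F^p(H)$ has vanishing Fourier coefficients, so it is zero. Therefore
\[
\widehat{Q(a)}(sH)=\langle\one_{sH},a\rangle=\langle1,P_H(\delta_{s^{-1}}a)\rangle=0 .
\]
Hence $Q(a)=0$, and so $\langle1,a\rangle=\langle1,Q(a)\rangle=0$. Now apply Lemma~\ref{lma:ann}(3).
\end{proof}

\begin{exa}
Theorem~\ref{thm:inj} applies to finitely generated free groups, Coxeter groups and right-angled Artin groups, to Thompson's groups $F$, $T$ and $V$ (see \cite{Far03}), and to $\mathrm{SL}_2$ over a nonarchimedean local field. Proposition~\ref{prp:perm} adds all free-by-amenable groups. It also adds the braid groups, since pure braid groups are iterated extensions of free groups. The group $\ZZ^2\rtimes\mathrm{SL}_2(\ZZ)$ is covered as well, although it does not have the Haagerup property.
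\end{exa}

\begin{cor}
\label{cor:rfd}
The finite-dimensional representations of $F^p(\FF_2\times\FF_2)$ separate its points.
\end{cor}
\begin{proof}
Set $G=\FF_2\times\FF_2$. Suppose that $a\in F^p(G)$ vanishes in $F^p(G/H)$ for every normal subgroup $H$ of finite index. Since $G$ is residually finite, $\hat a(s)=\lim_H\langle\one_{sH},a\rangle=0$ for all $s\in G$. By Theorem~\ref{thm:inj}, we get $a=0$.
\end{proof}

For $p=2$, the statement of Corollary~\ref{cor:rfd} is equivalent to a positive solution of Connes' embedding problem \cite{Kir93}, and it is false by \cite{JNVWY20}.

We turn to an obstruction to injectivity. It is a variant of the construction of Kazhdan projections by Dru\c{t}u and Nowak \cite{DN19}.

\begin{prp}
\label{prp:T}
Let $L$ be a second countable, locally compact group with property~(T). Assume that there is a continuous homomorphism $\iota\colon L\to G$ whose image is not relatively compact. Then $\kappa_p\colon F^p(G)\to F^p_\lambda(G)$ is not injective.
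\end{prp}
\begin{proof}
Given an $L^p$-representation $\pi$ of $L$ on $E$, let $E'$ be the closed span of the vectors $\pi(s)\xi-\xi$. Equivalently, $E'$ is the annihilator of the invariant vectors in $E^*$. If $E$ is separable, then $E'$ has no almost invariant unit vectors; see \cite[Theorem~A and Section~2]{BFGM07}. Applying this to countable $\ell^p$-sums, we find a compact set $K\subseteq L$ and $\varepsilon>0$ such that
\[
\max_{s\in K}\|\pi(s)\xi-\xi\|\geq\varepsilon\|\xi\|
\]
for all such $\pi$ and all $\xi\in E'$. By uniform convexity, there is $\delta>0$, depending only on $\varepsilon$ and $p$, such that each $\xi\in E'$ satisfies $\frac12\|\xi+\pi(s)\xi\|\leq(1-\delta)\|\xi\|$ for some $s\in K$.

Fix a probability density $h\in C_c(L)$. Choose a probability density $\mu\in C_c(L)$ and $\gamma\in(0,1)$ such that $\mu\geq\frac\gamma2(h+\delta_s*h)$ for all $s\in K$. Given $\xi\in E'$, we apply the previous estimate to $\pi(h)\xi$ and obtain $\|\pi(\mu)\xi\|\leq(1-\gamma\delta)\|\xi\|$. Consequently,
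\begin{equation}
\label{eq:gap}
\|\pi(\mu)^n(\pi(s)-\id_E)\|\leq2(1-\gamma\delta)^n\qquad(s\in L,\ n\geq1).
\end{equation}
This also holds for nonseparable $E$. Indeed, each vector lies in a separable, invariant, closed sublattice, and such a sublattice is an $L^p$-space.

Fix a probability density $k\in C_c(G)$, and set $a_n=(\iota_*\mu)^{*n}*k\in L^1(G)$. Integrating \eqref{eq:gap} against $\mu$ gives $\|a_{n+1}-a_n\|_{F^p}\leq2(1-\gamma\delta)^n$. So $(a_n)_n$ converges to some $a\in F^p(G)$, and $\langle1,a\rangle=1$.

The coefficients of $\lambda_{p'}$ vanish at infinity, so $L^{p'}(G)$ has no nonzero $\iota(L)$-invariant vectors. Thus $E'=E$ for $\pi=\lambda_p\circ\iota$, and \eqref{eq:gap} shows that $\lambda_p(a_n)\to0$ strongly. Hence $a$ is a nonzero element of $N$.
\end{proof}

\begin{thm}
\label{thm:lie}
Let $G$ be a connected Lie group. Then $\kappa_p$ is injective if and only if each noncompact simple factor of $G$ is isomorphic to some $\mathfrak{so}(n,1)$ or $\mathfrak{su}(n,1)$.
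\end{thm}
\begin{proof}
Suppose that $\mathfrak s$ is a noncompact simple factor of another type. The simply connected Lie group $L$ with Lie algebra $\mathfrak s$ has property~(T); see \cite[Section~3.5]{BHV08}. A Levi decomposition gives a homomorphism $L\to G$ with injective differential. Its image is unbounded in the adjoint representation, because $\mathfrak s$ is noncompact. By Proposition~\ref{prp:T}, $\kappa_p$ is not injective.

Conversely, suppose that the noncompact simple factors $\mathfrak s_1,\ldots,\mathfrak s_m$ all have the stated form. The adjoint action on their sum maps $G$ onto $S=S_1\times\cdots\times S_m$, where $S_i$ is the adjoint group of $\mathfrak s_i$. Let $H$ be the kernel. Its identity component $H^0$ is compact modulo its radical. The group $H/H^0$ is discrete and normal in the connected group $G/H^0$, and hence abelian. Thus $H$ is amenable.

Each $S_i$ acts properly and transitively by isometries on a real or complex hyperbolic space $(Y_i,d_i)$. Fix points $o_i\in Y_i$. By a theorem of Faraut and Harzallah \cite{FH74}, the function $\psi_0(s)=\sum_id_i(o_i,s_io_i)$ is conditionally negative definite on $S$. Volumes of balls in $Y_i$ grow at most exponentially, so $e^{-t\psi_0}\in L^2(S)$ for large $t$. Let $\psi$ be the pullback of $\psi_0$ to $G$. By Godement's theorem, $e^{-t\psi}$ is then a coefficient of the representation of $G$ on $L^2(G/H)$. This representation is weakly contained in $\lambda_2$, since $H$ is amenable. Thus $e^{-t\psi}$ is tempered, and Theorem~\ref{thm:inj} applies.
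\end{proof}

\begin{qst}
\label{qst:haagerup}
Is $\kappa_p$ injective for every group with the Haagerup property? That is, can the assumption of integer values be dropped from Theorem~\ref{thm:inj}?
\end{qst}

\section{The range of the regular representation and of its extension}
\label{sec:range}

In this section we prove Theorem~\ref{thmx:surj} and the second part of Theorem~\ref{thmx:lie}. The idea is that lifting operators from $F^p_\lambda(G)$ to $F^p(G)$ forces them to be bounded on $L^2(G)$.

\begin{pgr}
\label{pgr:ext}
Let $\varphi$ be a representation of a Banach algebra $A$ on a reflexive Banach space $X$. By \cite[Theorem~2.5]{GT17}, it has a canonical extension $\tilde\varphi\colon A^{**}\to\Bdd(X)$. The number $\langle\tilde\varphi(S)\xi,\eta\rangle$ is the value of $S\in A^{**}$ at the functional $\langle\varphi(\cdot)\xi,\eta\rangle$. We write $\tilde\lambda_p$ for the canonical extension of the regular representation of $F^p(G)$. Its range contains that of $\kappa_p$.

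For a finite measure $\mu$ on $G$, let $\check\mu$ be its image under inversion. The transpose of $\lambda_r(\mu)$ is $\lambda_{r'}(\check\mu)$, for every $r\in(1,\infty)$.
\end{pgr}

\begin{lma}
\label{lma:L2}
Assume that the range of $\tilde\lambda_p$ contains $F^p_\lambda(G)$. Then there is a constant $C$ such that $\|\lambda_2(\mu)\|\leq C\|\lambda_p(\mu)\|$ for every finite measure $\mu$ on $G$.
\end{lma}
\begin{proof}
Apply the open mapping theorem to the restriction of $\tilde\lambda_p$ to the preimage of $F^p_\lambda(G)$. We obtain $C$ such that, for each $f\in L^1(G)$, there is $S\in F^p(G)^{**}$ with $\tilde\lambda_p(S)=\lambda_p(f)$ and $\|S\|\leq C\|\lambda_p(f)\|$.

Let $\xi,\eta\in C_c(G)$. The function $u(s)=\int\xi(s^{-1}t)\eta(t)\,dt$ is a coefficient of both $\lambda_p$ and $\lambda_2$. Using Corollary~\ref{cor:unitary}, we get
\[
\Big|\int(f*\xi)\,\eta\Big|=|\langle S,u\rangle|\leq C\|\lambda_p(f)\|\,\|\xi\|_2\|\eta\|_2 .
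\]
This proves the inequality for $f$. For a measure $\mu$, take $f=\mu*h_j$ and pass to the limit.
\end{proof}

As mentioned in the introduction, the failure of this inequality for free groups is classical. The next proof includes a direct argument for it.

\begin{thm}
\label{thm:free}
If $G$ has a discrete subgroup isomorphic to $\FF_2$, then the range of $\tilde\lambda_p$ does not contain $F^p_\lambda(G)$. In particular, $\kappa_p$ is not surjective.
\end{thm}
\begin{proof}
We show that the inequality in Lemma~\ref{lma:L2} fails. By transposition, it holds for $p$ if and only if it holds for $p'$, so we may assume that $p>2$.

Given $n\geq1$, choose a discrete subgroup $\Gamma\subseteq G$ that is free on generators $t,s_1,\ldots,s_n$. For each $r$, the restriction of $\lambda_r$ to $\Gamma$ is the regular representation on $\ell^r(\Gamma)$, tensored with the identity of an $L^r$-space. For measures supported on $\Gamma$, we may therefore compute norms on $\ell^r(\Gamma)$. Set
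\[
\nu_k=\frac1k\sum_{j=1}^k\delta_{t^j},\qquad \mu_k=\sum_{i=1}^n\delta_{s_i}*\nu_k .
\]
The cosets $s_i\langle t\rangle$ are pairwise disjoint. Testing on indicator functions of long intervals in $\langle t\rangle$ gives $\|\lambda_2(\mu_k)\|\geq n^{1/2}$.

Let $A$ be the set of reduced words that begin with $t$ or $t^{-1}$, and let $\xi\in\ell^p(\Gamma)$. The complement of $A$ meets each coset $\langle t\rangle g$ in exactly one point. By Jensen's inequality,
\[
\|\one_{\Gamma\setminus A}\cdot(\nu_k*\xi)\|_p\leq k^{-1/p}\|\xi\|_p .
\]
Since the sets $s_iA$ are pairwise disjoint, it follows that $\|\lambda_p(\mu_k)\|\leq n^{1/p}+nk^{-1/p}$. Letting $k\to\infty$, we see that the inequality in Lemma~\ref{lma:L2} would give $n^{1/2}\leq Cn^{1/p}$ for all $n$. This is impossible.
\end{proof}

We say that $\kappa_p$ is \emph{$p$-completely surjective} if there is a constant $C$ such that, for all $n$, each $T\in M_n(F^p_\lambda(G))$ has a preimage in $M_n(F^p(G))$ of norm at most $C\|T\|$. For $p=2$, this holds for every group.

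\begin{thm}
\label{thm:complete}
Let $G$ be a locally compact group. Then $\kappa_p$ is $p$-completely surjective if and only if $G$ is amenable.
\end{thm}
\begin{proof}
For amenable $G$ we use the usual transference argument. Reiter's condition gives coefficients $v_i$ of $\lambda_p$, taken at unit vectors, that tend to $1$ uniformly on compact sets. Let $\sigma$ be an $L^p$-representation, and let $f$ be a matrix over $L^1(G)$. Then $\sigma\otimes\lambda_p$ is isometrically equivalent to $\id\otimes\lambda_p$. The first formula in the proof of Lemma~\ref{lma:mult} therefore gives $\|\sigma(v_if)\|\leq\|\lambda_p(f)\|$. In the limit, $\|\sigma(f)\|\leq\|\lambda_p(f)\|$. So $\kappa_p$ is an isometric isomorphism on matrices of every size.

Conversely, assume that $\kappa_p$ is $p$-completely surjective with constant $C$. By Corollary~\ref{cor:unitary}, $\lambda_2$ extends to $F^p(G)$, and each $a\in M_n(F^p(G))$ acts on $\ell^p_n(L^2(G))$ with norm at most $\|a\|$. The operator $\lambda_2(a)$ depends only on $\kappa_p(a)$, because $\lambda_2$ and $\lambda_p$ have the same coefficients at vectors from $C_c(G)$. Arguing as in Lemma~\ref{lma:L2}, we get
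\begin{equation}
\label{eq:matrix}
\|\lambda_2(\mu)\|_{\Bdd(\ell^p_n(L^2(G)))}\leq C\,\|\lambda_p(\mu)\|_{\Bdd(\ell^p_n(L^p(G)))}
\end{equation}
for every $n\times n$ matrix $\mu$ of finite measures. We deduce amenability from \eqref{eq:matrix}. By transposition, we may assume that $p>2$.

Let $\nu=\sum_{i=1}^m\nu_i\delta_{s_i}$ be a finitely supported probability measure on $G$. Let $\mu$ be the square matrix, with rows indexed by $\varepsilon\in\{-1,1\}^m$, whose only nonzero column has entries
\[
\mu_\varepsilon=2^{-m/p}\sum_{i=1}^m\varepsilon_i\,\nu_i^{1/2}\,\delta_{s_i}.
\]
Write $\EE$ for the average over $\varepsilon$. Since $p>2$, every $\xi\in L^2(G)$ satisfies
\[
\Big(\EE\big\|\textstyle\sum_i\varepsilon_i\nu_i^{1/2}\lambda_2(s_i)\xi\big\|_2^p\Big)^{1/p}
\geq\Big(\EE\big\|\textstyle\sum_i\varepsilon_i\nu_i^{1/2}\lambda_2(s_i)\xi\big\|_2^2\Big)^{1/2}=\|\xi\|_2 .
\]
So the left-hand side of \eqref{eq:matrix} is at least one. For $\xi\in L^p(G)$, Khintchine's inequality, with constant $K_p$, gives
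\[
\Big(\EE\big\|\textstyle\sum_i\varepsilon_i\nu_i^{1/2}\lambda_p(s_i)\xi\big\|_p^p\Big)^{1/p}
\leq K_p\,\big\|\nu*|\xi|^2\big\|_{p/2}^{1/2}\leq K_p\|\lambda_{p/2}(\nu)\|^{1/2}\|\xi\|_p .
\]
Thus $\|\lambda_{p/2}(\nu)\|\geq(CK_p)^{-2}$. Applying this to the convolution powers of $\nu$, we obtain $\|\lambda_{p/2}(\nu)\|=1$. Since $1<p/2<\infty$, the Riesz--Thorin theorem forces $\|\lambda_2(\nu)\|=1$.

Now take for $\nu$ the uniform measures on finite sets containing $e$. By uniform convexity, there is a net of unit vectors $\xi_i\in L^2(G)$ such that $\|\lambda_2(s)\xi_i-\xi_i\|\to0$ for each $s\in G$. Every weak${}^*$ cluster point of $(|\xi_i|^2)_i$ is a left invariant mean on $L^\infty(G)$.
\end{proof}

\begin{cor}
\label{cor:connected}
Let $G$ be an almost connected, locally compact group. Then $\kappa_p$ is surjective if and only if $G$ is amenable.
\end{cor}
\begin{proof}
By Rickert's theorem \cite[Theorem~3.8]{Pat88}, either $G$ is amenable or it has a discrete subgroup isomorphic to $\FF_2$. Apply Theorems~\ref{thm:complete} and~\ref{thm:free}.
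\end{proof}

\begin{qst}
\label{qst:surj}
Can $\kappa_p$ be surjective for a nonamenable group that has no discrete subgroup isomorphic to $\FF_2$?
\end{qst}

\section{Approximation properties without exactness}
\label{sec:ap}

We now apply Theorem~\ref{thm:approx} to the approximation properties of \cite{ALR10}, and prove Theorem~\ref{thmx:ap}.

\begin{pgr}
\label{pgr:ap}
We use the definitions in \cite{DS19}. A function $u$ on $G$ is a \emph{$p$-Herz--Schur multiplier} if $u(st^{-1})=\langle\alpha(t),\beta(s)\rangle$ for bounded, continuous maps $\alpha\colon G\to E$ and $\beta\colon G\to E^*$, where $E$ is a subspace of a quotient of an $L^p$-space. With the infimum of $\|\alpha\|_\infty\|\beta\|_\infty$ as norm, these functions form a dual Banach space $\mathcal M_p(G)$, whose predual is a completion of $L^1(G)$. The compactly supported elements of $\mathcal M_p(G)$ lie in the Fig\`a-Talamanca--Herz algebra $A_p(G)$.

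The group $G$ is \emph{$p$-weakly amenable with constant one} if some net in $A_p(G)$, contained in the unit ball of $\mathcal M_p(G)$, tends to $1$ uniformly on compact sets. This implies the \emph{$p$-AP}, which asks only that $1$ lie in the weak${}^*$ closure of $A_p(G)$ in $\mathcal M_p(G)$.

Assume now that $G$ is discrete. We write $CV_p(G)$ for the algebra of operators on $\ell^p(G)$ that commute with right translations. An operator $T$ on $\ell^p(G)$ has \emph{finite propagation} if its matrix entries $T_{s,t}$ vanish for $st^{-1}$ outside a finite set. A \emph{ghost} is a norm limit of finite propagation operators whose matrix entries tend to zero at infinity.
\end{pgr}

\begin{thm}
\label{thm:ap}
Assume that $G$ has a function $\psi$ as in Theorem~\ref{thm:approx}. Then $G$ is $p$-weakly amenable with constant one. If $G$ is discrete, then in addition:
\begin{enumerate}
\item The identity maps of $F^p(G)$ and $F^p_\lambda(G)$ are pointwise norm limits of finite rank maps that are contractive on matrices of every size.
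\item The canonical extension of the inclusion $F^p_\lambda(G)\subseteq\Bdd(\ell^p(G))$ maps the unit ball of $F^p_\lambda(G)^{**}$ onto the unit ball of $CV_p(G)$.
\item Every ghost on $\ell^p(G)$ is compact.
\end{enumerate}
\end{thm}
\begin{proof}
Given $u=\langle\pi(\cdot)\xi,\eta\rangle\in B^p(G)$, set $\alpha(t)=\pi(t)^{-1}\xi$ and $\beta(s)=\pi(s)^*\eta$. The map $\beta$ is weakly continuous and has constant norm, so it is continuous by uniform convexity. Thus $B^p(G)\subseteq\mathcal M_p(G)$ contractively, and the functions $u_n$ from Theorem~\ref{thm:approx} prove the first assertion.

Let $G$ be discrete, so that each $u_n$ has finite support. The maps $M_{u_n}$ of Lemma~\ref{lma:mult} give~(1).

Let $U_n$ and $V_n$ be the operators \eqref{eq:UV} associated with $u_n$. For $T\in\Bdd(\ell^p(G))$, set $\Theta_n(T)=V_n(T\otimes\id)U_n$. Then $\|\Theta_n(T)\|\leq\|T\|$, and the matrix entries of $\Theta_n(T)$ are $u_n(st^{-1})T_{s,t}$.

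(2). The canonical extension is contractive, and its range lies in $CV_p(G)$. Let $T\in CV_p(G)$ satisfy $\|T\|\leq1$. Then $\Theta_n(T)$ is convolution by the finitely supported function $u_n\cdot(T\delta_e)$, so it lies in the unit ball of $F^p_\lambda(G)$. These operators converge to $T$ entrywise. Hence every weak${}^*$ cluster point of $(\Theta_n(T))_n$ in $F^p_\lambda(G)^{**}$ is mapped to $T$.

(3). We have $\Theta_n(T)\to T$ in norm when $T$ has finite propagation, and therefore also when $T$ is a ghost. In the latter case, $\Theta_n(T)$ is a finite sum of translations multiplied by functions in $c_0(G)$, so it is compact.
\end{proof}

\begin{cor}
\label{cor:nonexact}
There is a finitely generated group that satisfies all conclusions of Theorems~\ref{thm:inj} and~\ref{thm:ap} for every $p\in(1,\infty)\setminus\{2\}$, but that is not exact and does not have the AP.
\end{cor}
\begin{proof}
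Osajda \cite{Osa20} constructed a finitely generated group that acts properly on a CAT(0) cube complex and does not have property~A; equivalently, it is not exact. By~\ref{pgr:cnd}, both theorems apply to this group. It fails the AP, because discrete groups with the AP are exact; see \cite[Section~12.4]{BO08}.
\end{proof}

\begin{rmk}
Theorem~\ref{thm:ap} departs from the case $p=2$ in three further ways.
\begin{enumerate}
\item The wreath product $(\ZZ/2\ZZ)\wr\FF_2$ acts properly on a space with walls \cite{CSV08}, so it has a proper, integer-valued, conditionally negative definite function. It is therefore $p$-weakly amenable with constant one for all $p\neq2$. By \cite{Oza12}, it is not weakly amenable.
\item Part~(1) applies to $F^p(\FF_2)$. Its analog for $C^*(\FF_2)$ is false, since that algebra is not exact \cite{Was76}.
\item Roe and Willett \cite{RW14} showed that all ghosts on $\ell^2(G)$ are compact if and only if $G$ is exact. By Corollary~\ref{cor:nonexact}, this characterization fails for every other exponent in $(1,\infty)$.
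\end{enumerate}
\end{rmk}

\end{document}
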